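\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{bm,mathrsfs}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}

\begin{document}

\title[Affine subspaces via Parseval's identity]{Simultaneous approximation on affine subspaces via Parseval's identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the Khintchine and Jarn\'{i}k type convergence theorems of Huang and Liu for affine subspaces, including those for non-monotonic approximation functions. The proof also works for the ordinary diophantine exponent used in later work of Huang. Rational points near the subspace are counted by one application of Parseval's identity to a finite exponential sum. We need no majorizing polynomials, sums of reciprocals of fractional parts, large sieve or geometry of numbers.
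\end{abstract}
\maketitle

\section{Convergence theorems on affine subspaces}\label{s1}

An \emph{approximation function} is any map $\psi:\N\to\R_{\ge0}$. For a real number or row vector $\bm{y}$, write $|\bm{y}|$ for its supremum norm and $\|\bm{y}\|$ for its distance in that norm from the integer lattice. The simultaneously $\psi$-approximable points form the set
$$
\mathscr{S}_n(\psi):=\{\bm{y}\in\R^n:\|q\bm{y}\|<\psi(q)\text{ for infinitely many }q\in\N\}.
$$
By the easy half of Khintchine's theorem \cite{Kh}, this set is Lebesgue null if $\sum\psi(q)^n<\infty$. A submanifold of $\R^n$ is of \emph{strong Khintchine type for convergence} if, for every such $\psi$, it meets $\mathscr{S}_n(\psi)$ in a set of induced Lebesgue measure zero. One drops the word ``strong'' if this is required only for non-increasing $\psi$.

Fix $1\le d<n$ and put $m=n-d$. We consider the affine subspace
\begin{equation}\label{eH}
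\mathscr{H}:=\big\{(\bm{x},(1,\bm{x})\widetilde{\bm{A}}):\bm{x}\in\R^d\big\},
\qquad
\widetilde{\bm{A}}=\binom{\bm{\alpha}_0}{\bm{A}},
\end{equation}
where $\bm{\alpha}_0\in\R^m$ and $\bm{A}\in\R^{d\times m}$. Two exponents are attached to a matrix $\bm{M}\in\R^{l\times m}$. The \emph{multiplicative exponent} $\omega(\bm{M})$ and the \emph{ordinary exponent} $\omega_1(\bm{M})$ are the suprema of those $\tau$ for which
$$
\prod_{u=1}^l\|\bm{j}\cdot\mathrm{row}_u(\bm{M})\|<|\bm{j}|^{-\tau},
\qquad\text{respectively}\qquad
\|\bm{j}\bm{M}^\intercal\|<|\bm{j}|^{-\tau},
$$
holds for infinitely many $\bm{j}\in\Z^m$. Both are nonnegative. Since the product is at most $\|\bm{j}\bm{M}^\intercal\|^l$, we have
\begin{equation}\label{eExp}
\omega_1(\bm{M})\le\omega(\bm{M})/l.
\end{equation}

Our purpose is to give a simple proof of the main results of Huang and Liu \cite[Theorems 1--3]{HL}. In each statement below, their hypothesis is the one on $\omega$. It implies the one on $\omega_1$ by \eqref{eExp}.

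\begin{thm}\label{t1}
The subspace \eqref{eH} is
\begin{enumerate}[(a)]
\item of strong Khintchine type for convergence if $\omega_1(\bm{A})<n$, and in particular if $\omega(\bm{A})<dn$;
\item of Khintchine type for convergence if $\omega_1(\widetilde{\bm{A}})<n$, and in particular if $\omega(\widetilde{\bm{A}})<(d+1)n$.
\end{enumerate}
\end{thm}

Before \cite{HL}, Kovalevskaya \cite{Ko} had treated lines through the origin and Ram\'{i}rez \cite{R} some coordinate hyperplanes. The passage from $\omega$ to $\omega_1$ is due to Huang \cite{H}, who also showed that the conclusion of (b) fails when $\omega_1(\widetilde{\bm{A}})>n$. Recent work of Jiang \cite{J} on coordinate subspaces shows that the condition $\omega_1(\widetilde{\bm{A}})<n$ does not imply the strong property.

On $\mathscr{H}$ the Hausdorff measure $\mathcal{H}^d$ is a constant multiple of Lebesgue measure. Theorem \ref{t1} is therefore the case $s=d$ of the next two results, which concern the generalized Baker--Schmidt problem. Their common assumption is
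\begin{equation}\label{eSum}
\sum_{q=1}^\infty\psi(q)^{m+s}q^{d-s}<\infty.
\end{equation}
We take $0\le s\le d$, because $\mathcal{H}^s(\mathscr{H})=0$ for larger $s$.

\begin{thm}\label{t2}
Suppose that $\omega_1(\bm{A})<\frac{m+s}{d+1-s}$, as is the case when $\omega(\bm{A})<\frac{d(m+s)}{d+1-s}$. Then
$$\mathcal{H}^s(\mathscr{S}_n(\psi)\cap\mathscr{H})=0$$
for every approximation function $\psi$ satisfying \eqref{eSum}.
\end{thm}

\begin{thm}\label{t3}
Suppose that $\omega_1(\widetilde{\bm{A}})<\frac{m+s}{d+1-s}$, as is the case when $\omega(\widetilde{\bm{A}})<\frac{(d+1)(m+s)}{d+1-s}$. Then
$$\mathcal{H}^s(\mathscr{S}_n(\psi)\cap\mathscr{H})=0$$
for every non-increasing approximation function $\psi$ satisfying \eqref{eSum}.
\end{thm}

As in \cite{HL}, power functions give a bound for the Hausdorff dimension.

\begin{cor}
If $\nu\ge1/n$ and $\omega_1(\widetilde{\bm{A}})\le1/\nu$, then
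$$
\dim\big(\mathscr{S}_n(q^{-\nu})\cap\mathscr{H}\big)\le d-\frac{\nu n-1}{\nu+1}.
$$
\end{cor}

Indeed, the right side equals $s_0=\frac{d+1-\nu m}{\nu+1}$, which is nonnegative because $\omega_1(\widetilde{\bm{A}})\ge\frac m{d+1}$ by Dirichlet's theorem. For $s_0<s\le d$ we have $\nu(m+s)>d+1-s$, and this gives both \eqref{eSum} and the diophantine condition of Theorem \ref{t3}.

We claim no novelty for these statements; the contribution is the proof. It occupies \S\ref{s3} and \S\ref{s4} and uses no result from the papers cited.

In what follows, $e(x)=e^{2\pi ix}$, and $\mu$ is Lebesgue measure on the torus $\T^l=\R^l/\Z^l$. The largest absolute value of an entry of $\bm{A}$ is $|\bm{A}|$. We write $X\ll Y$ if $X$ is at most a constant multiple of $Y$.

\section{An upper bound for rational points near affine subspaces}\label{s2}

If a rational point $(\bm{a}/q,\bm{b}/q)$ lies within $\delta/q$ of $\mathscr{H}$, then $\|(q,\bm{a})\widetilde{\bm{A}}\|\ll\delta$. We must count such points both for fixed $q$ and for $q$ in a dyadic range. One estimate does both jobs if it is stated in terms of differences.

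\begin{thm}\label{t5}
Let $\bm{M}\in\R^{l\times m}$, $\tau>\omega_1(\bm{M})$, $Q\ge1$ and $\delta\ge Q^{-1/\tau}$. Suppose that $\mathcal{B}\subset\Z^l$ satisfies
$$
|\bm{a}-\bm{a}'|\le Q\quad\text{and}\quad\|(\bm{a}-\bm{a}')\bm{M}\|\le\delta
\qquad\text{for all }\bm{a},\bm{a}'\in\mathcal{B}.
$$
Then $\#\mathcal{B}\ll\delta^mQ^l$, with a constant depending only on $\bm{M}$ and $\tau$.
\end{thm}

Bounds of this shape have been reached by several routes. Huang and Liu \cite{HL} detect the condition $\|\cdot\|<\delta$ with Selberg's polynomials, and bound the resulting sums of products of reciprocals of fractional parts by a dyadic packing argument. That method also gives asymptotic formulae, which the convergence theorems do not need and which we do not reprove. The closest earlier work is that of Huang \cite{H}, whose counting estimates rest on the multidimensional large sieve inequality and its dual. For $l=1$, Ram\'{i}rez, Simmons and S\"{u}ess \cite[\S4]{RSS} had obtained the bound from the transference theorem for the successive minima of a lattice and its dual.

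Our proof starts from the exponential sum whose frequencies are the elements of $\mathcal{B}$. By the triangle inequality, its terms point in nearly the same direction throughout a small cube at each point $\bm{j}\bm{M}^\intercal$ with $|\bm{j}|$ small. The diophantine condition makes these cubes disjoint. So the sum has size comparable to $\#\mathcal{B}$ on a large set, while its mean square is only $\#\mathcal{B}$.

The ingredients are familiar. The last step is the standard uncertainty principle that bounds the measure of a Bohr set in terms of its number of frequencies (see \cite[\S4.4]{TV} for Bohr sets). Placing disjoint neighbourhoods around separated points before applying Parseval's identity is the idea of Gallagher's proof of the large sieve \cite{G}, and the use of such separation in the present problem is due to \cite{HL,H}. The work in a large sieve inequality, however, lies in passing from the point values of an arbitrary trigonometric polynomial to an integral. That step is absent here, because our particular sum is large on the whole of each cube. Nor do we have to majorize any characteristic function.

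\section{Proof of Theorem \ref{t5}}\label{s3}

Since $\tau>\omega_1(\bm{M})$, only finitely many nonzero $\bm{j}\in\Z^m$ satisfy $\|\bm{j}\bm{M}^\intercal\|<|\bm{j}|^{-\tau}$. None of them has $\|\bm{j}\bm{M}^\intercal\|=0$, for then all its multiples would too. We may therefore fix $0<c\le\frac1{6(l+m)}$, depending only on $\bm{M}$ and $\tau$, such that
\begin{equation}\label{eBad}
\|\bm{j}\bm{M}^\intercal\|\ge c|\bm{j}|^{-\tau}\qquad\text{for all }\bm{j}\in\Z^m\setminus\{\bm{0}\}.
\end{equation}
Let $E\subset\T^l$ be the union of the cubes
$$
\bm{j}\bm{M}^\intercal+[0,c/Q)^l,\qquad\bm{j}\in\Z^m\cap[0,c/\delta]^m.
$$
Distinct indices satisfy $|\bm{j}-\bm{j}'|\le1/\delta\le Q^{1/\tau}$, so $\|(\bm{j}-\bm{j}')\bm{M}^\intercal\|\ge c/Q$ by \eqref{eBad}. Hence the cubes are disjoint. There are $(\lfloor c/\delta\rfloor+1)^m$ of them, and so
\begin{equation}\label{eE}
\mu(E)\ge(c/\delta)^m(c/Q)^l.
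\end{equation}

Let $\bm{y}=\bm{j}\bm{M}^\intercal+\bm{z}$ lie in one of these cubes, and let $\bm{h}=\bm{a}-\bm{a}'$ with $\bm{a},\bm{a}'\in\mathcal{B}$. As $\bm{j}$ is an integer vector,
$$
\|\bm{h}\cdot\bm{y}\|=\|\bm{j}\cdot(\bm{h}\bm{M})+\bm{h}\cdot\bm{z}\|
\le m\,\frac c\delta\,\delta+l\,Q\,\frac cQ\le\frac16,
$$
and thus $\cos(2\pi\bm{h}\cdot\bm{y})\ge\frac12$. With $N=\#\mathcal{B}$, Parseval's identity now gives
$$
N=\int_{\T^l}\Big|\sum_{\bm{a}\in\mathcal{B}}e(\bm{a}\cdot\bm{y})\Big|^2d\bm{y}
\ge\int_E\sum_{\bm{a},\bm{a}'\in\mathcal{B}}\cos\big(2\pi(\bm{a}-\bm{a}')\cdot\bm{y}\big)\,d\bm{y}
\ge\frac{N^2}2\mu(E).
$$
By \eqref{eE}, we conclude that $N\le2c^{-l-m}\delta^mQ^l$. \qed

\section{Proof of Theorems \ref{t2} and \ref{t3}}\label{s4}

What remains is the usual covering argument, as in \cite[\S6]{HL}.

\begin{lem}[Hausdorff--Cantelli, see \cite{BD}]\label{l1}
Let $s\ge0$. If a countable family of cubes has positive diameters $r_i$ with $\sum r_i^s<\infty$, then the points lying in infinitely many of the cubes form an $\mathcal{H}^s$-null set.
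\end{lem}

\begin{proof}
For $s=0$ the family is finite. For $s>0$, every tail of the family covers the set in question, and the tails of $\sum r_i^s$ tend to zero.
\end{proof}

Put $\bm{M}=\bm{A}$ for Theorem \ref{t2} and $\bm{M}=\widetilde{\bm{A}}$ for Theorem \ref{t3}, and choose $\tau$ with
$$
\omega_1(\bm{M})<\tau<\frac{m+s}{d+1-s}.
$$
The second inequality says that the function $q^{-1/\tau}$ satisfies \eqref{eSum}. Replacing $\psi(q)$ by $\max(\psi(q),q^{-1/\tau})$ therefore preserves \eqref{eSum}. It also keeps a non-increasing $\psi$ non-increasing, and can only enlarge $\mathscr{S}_n(\psi)$. So we may assume that
\begin{equation}\label{eLow}
\psi(q)\ge q^{-1/\tau}\qquad\text{for all }q\in\N.
\end{equation}
Note that $\psi(q)\to0$, by \eqref{eSum} and $s\le d$.

Fix an integer $C\ge1+d|\bm{A}|$ and let
$$
\Omega:=\big\{\bm{x}\in\R^d:|\bm{x}|\le C-1,\ (\bm{x},(1,\bm{x})\widetilde{\bm{A}})\in\mathscr{S}_n(\psi)\big\}.
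$$
The parametrization \eqref{eH} is Lipschitz and $C$ may be taken arbitrarily large, so it is enough to show that $\mathcal{H}^s(\Omega)=0$. From now on, implied constants may also depend on $C$.

If $\bm{x}\in\Omega$, then for infinitely many $q$ there is an $\bm{a}\in\Z^d$ with
$$
|q\bm{x}-\bm{a}|<\psi(q)\le1
\qquad\text{and}\qquad
\|q(1,\bm{x})\widetilde{\bm{A}}\|<\psi(q).
$$
Since $(q,\bm{a})\widetilde{\bm{A}}=q(1,\bm{x})\widetilde{\bm{A}}+(\bm{a}-q\bm{x})\bm{A}$, this $\bm{a}$ belongs to
$$
\mathcal{A}_q:=\big\{\bm{a}\in\Z^d:|\bm{a}|\le Cq,\ \|(q,\bm{a})\widetilde{\bm{A}}\|\le C\psi(q)\big\}.
$$
Thus every point of $\Omega$ lies in infinitely many of the cubes with centre $\bm{a}/q$ and side $2\psi(q)/q$, where $q\in\N$ and $\bm{a}\in\mathcal{A}_q$. By Lemma \ref{l1}, both theorems reduce to
\begin{equation}\label{eGoal}
\sum_{q=1}^\infty\#\mathcal{A}_q\left(\frac{\psi(q)}q\right)^s<\infty.
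\end{equation}

\subsection{Proof of Theorem \ref{t2}}
For $\bm{a},\bm{a}'\in\mathcal{A}_q$ we have $(\bm{a}-\bm{a}')\bm{A}=(q,\bm{a})\widetilde{\bm{A}}-(q,\bm{a}')\widetilde{\bm{A}}$. So Theorem \ref{t5} applies to $\mathcal{A}_q$ with $\bm{M}=\bm{A}$, $Q=2Cq$ and $\delta=2C\psi(q)$; the condition $\delta\ge Q^{-1/\tau}$ holds by \eqref{eLow}. It gives
$$
\#\mathcal{A}_q\ll\psi(q)^mq^d,
$$
and \eqref{eGoal} follows from \eqref{eSum}. \qed

\subsection{Proof of Theorem \ref{t3}}
For $k\ge0$ let
$$
\mathcal{B}_k:=\{(q,\bm{a}):2^k\le q<2^{k+1},\ \bm{a}\in\mathcal{A}_q\}\subset\Z^{d+1}.
$$
By monotonicity and \eqref{eLow}, Theorem \ref{t5} applies to $\mathcal{B}_k$ with $\bm{M}=\widetilde{\bm{A}}$, $Q=2^{k+2}C$ and $\delta=2C\psi(2^k)$. The series in \eqref{eGoal} is therefore at most
$$
\sum_{k=0}^\infty\#\mathcal{B}_k\left(\frac{\psi(2^k)}{2^k}\right)^s
\ll\sum_{k=0}^\infty\psi(2^k)^{m+s}2^{k(d+1-s)}.
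$$
Again by monotonicity, the term with index $k\ge1$ on the right is
$$
\ll\sum_{2^{k-1}<q\le2^k}\psi(q)^{m+s}q^{d-s}.
$$
Hence \eqref{eGoal} follows from \eqref{eSum}. \qed

\end{document}
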